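\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The equatorial Dehn twist is not Hamiltonian]{A short proof that the equatorial Dehn twist of a Lagrangian nodal sphere is not Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $L$ is a Lagrangian nodal sphere in a geometrically bounded symplectic four-manifold $(M,\omega)$, and that $\omega$ vanishes on $\pi_2(M,L)$. Varolgunes proved that no Hamiltonian diffeomorphism of $M$ restricts to an equatorial Dehn twist of $L$. We give a short proof which uses neither Floer homology nor any theorem on Lagrangian monodromy. After a rescaling and an explicit surgery at the double point, Gromov's continuation method produces a constant holomorphic disc passing through two disjoint circles.
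\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic four-manifold which is \textbf{geometrically bounded}. This means that $M$ has an almost complex structure $J$ and a complete metric, with sectional curvature bounded above and injectivity radius bounded below, in which $\omega$ is bounded and uniformly tames $J$. We fix such a $J$. A \textbf{Lagrangian nodal sphere} $L\subset M$ is the image of a Lagrangian immersion of $S^2$ whose only multiple point is a transverse double point $p$. For a possibly nodal Lagrangian $K$, the condition $\omega|_{\pi_2(M,K)}=0$ says that every disc with boundary in the subset $K$ has zero symplectic area.

Take an annulus $A\cong\R/\Z\times[0,1]$ in $L\setminus\{p\}$ which separates the two preimages of $p$ in $S^2$, and a smooth function $g:[0,1]\to\R$ equal to $0$ near $0$ and to $1$ near $1$. The \textbf{equatorial Dehn twist} $\tau:L\to L$ is given by
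\[
\tau(\theta,s)=(\theta+g(s),s)
\]
on $A$, and by the identity elsewhere. (The separation condition is what ``equatorial'' means here. A twist along a circle bounding a disc in $L\setminus\{p\}$ is isotopic to the identity away from $p$, and extends for trivial reasons.)

\begin{theorem}[Varolgunes \cite{V}]\label{main}
If $\omega|_{\pi_2(M,L)}=0$, then there is no Hamiltonian diffeomorphism $\Phi$ of $M$ with $\Phi|_L=\tau$.
\end{theorem}

Our proof treats both signs of the double point at once. We make $\Phi$ the identity near $p$ and smooth the double point. On the resulting surface we draw disjoint circles $b$ and $b'$, each crossing $A$ once. The twisted circle $a=\Phi(b')$ meets $b$ an odd number of times, and is disjoint from $\Phi(b)$. We regard the points of $a\cap b$ as constant holomorphic discs and follow them along the Hamiltonian isotopy. In the limit we find a constant disc in $a\cap\Phi(b)$, which is absurd.

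\subsection{Motivation and earlier work}

There are two proofs in \cite{V}. The second, for a positive double point, computes an $A_\infty$-automorphism of the Floer algebra of $L$; we do not revisit that computation. The first normalizes $\Phi$ near $p$, performs a Polterovich surgery \cite{Pol} of zero area, and invokes a theorem of Hu--Lalonde--Leclercq \cite{HLL}. That theorem says that a Hamiltonian diffeomorphism preserving a closed embedded Lagrangian $K$ with $\omega|_{\pi_2(M,K)}=0$ acts trivially on $H_*(K;\Z/2)$, and it was proved with Floer homology and the relative Seidel morphism. Porcelli \cite{Por} later proved it without Floer homology, when $M$ is a product of compact and Liouville manifolds. The simplest earlier route to Theorem \ref{main} that we know is the first proof of \cite{V} combined with \cite{Por}.

We keep Varolgunes's idea of a surgery of zero area, and simplify what comes before and after it.

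\begin{itemize}
\item The normalization in \cite{V} goes through complementary Lagrangian subbundles, families of Weinstein neighborhoods and a parametric relative Moser argument. We observe that $d\Phi_p$ is automatically the identity. The classical Alexander trick $t^{-1}\Phi(tw)$ then replaces all of this.
\item We write the neck as a graph, so that the area condition is checked by one integration by parts and Stokes' theorem.
\item The argument of \cite{Por} builds a closed manifold of discs, a cobordism from it to $K$ over $K$, and a homotopy between two evaluation maps, and then applies the Pontryagin--Thom construction. We need only the existence of a solution to an equation of index zero. The homology of the surgered surface is never used.
\end{itemize}

The analytic method is not new. Continuation from constant discs is due to Gromov \cite{G}. Moving boundary conditions were used in this way by Hofer \cite{H}, and were applied to monodromy in \cite{Por}. Discs with two constrained boundary points occur in the Seidel-type maps of \cite{HLL} and of Sugimoto \cite{Su}.

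\subsection{Technical details}\label{tech}

Let $D\subset\C$ be the closed unit disc. Besides the linear theory of Cauchy--Riemann operators and elliptic regularity \cite[Appendices B and C]{MS}, we use three standard facts. In the first two, $K\subset M$ is any closed embedded Lagrangian.

\begin{itemize}
\item[(R)] \textbf{Removal of singularities} \cite[Theorem 4.1.2]{MS}. Let $\Gamma\subset\partial D$ be finite. A $J$-holomorphic map $(D\setminus\Gamma,\partial D\setminus\Gamma)\to(M,K)$ with finite area and relatively compact image extends smoothly to $D$.

\item[(C)] \textbf{Gromov compactness} \cite[Chapter 4]{MS}, \cite{Si}. Let $\{\Phi_t\}_{t\in[0,1]}$ be a Hamiltonian isotopy, let $\Gamma\subset\partial D$ be finite, and let $f_k:\partial D\to[0,1]$ be smooth functions converging in $C^\infty_{loc}(\partial D\setminus\Gamma)$. Let $u_k:D\to M$ be $J$-holomorphic maps of bounded area with $u_k(z)\in\Phi_{f_k(z)}(K)$ for $z\in\partial D$. Then the $u_k$ take values in one compact set. A subsequence converges in $C^\infty_{loc}(D\setminus\Gamma)$, unless there is a nonconstant $J$-holomorphic sphere, or a nonconstant $J$-holomorphic disc with boundary on some $\Phi_t(K)$.

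\item[(P)] \textbf{Invariance of parity} (compare \cite{Sm}, \cite[Theorem 5]{H}). Let $\mathcal B$ be a Banach manifold admitting smooth bump functions. Let $\sigma=\{\sigma_r\}$ be a smooth section of a Banach bundle over $[0,R]\times\mathcal B$ with compact zero set, such that the linearization of $\sigma_r$ at each zero is Fredholm of index $0$. If $\sigma_0$ has an odd number of zeros, each with invertible linearization, then $\sigma_R$ has a zero.
\end{itemize}

We use no gluing theorem, no orientations and no genericity of $J$.

\subsection{Outline of the paper}

Section \ref{sproof} deduces Theorem \ref{main} from a proposition about two circles on an embedded Lagrangian. Section \ref{sdiscs} proves that proposition. For completeness, the Appendix recalls why (C) and (P) hold in the form stated.

\section{The proof of Theorem \ref{main}}\label{sproof}

We first state the main ingredient. It is also a consequence of the theorem of \cite{HLL}, but we will prove it directly.

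\begin{proposition}\label{circles}
Let $K\subset M$ be a closed connected embedded Lagrangian with $\omega|_{\pi_2(M,K)}=0$, and let $\Phi$ be a Hamiltonian diffeomorphism with $\Phi(K)=K$. If two embedded circles $a,b\subset K$ meet transversely in an odd number of points, then $a\cap\Phi(b)\neq\emptyset$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Phi$ exists. Choose Darboux coordinates $w=(x,y)\in\R^2\times\R^2$ centered at $p$, in which $L$ is the cone
\[
C=\{y=x\}\cup\{y=-x\}.
\]
(First make one branch $\{y=0\}$. The other is then a graph $x=\nabla S(y)$. Straighten it by $(x,y)\mapsto(x-\nabla S(y),y)$, and rotate by $45^\circ$.) The primitive $\lambda=\frac12(x\cdot dy-y\cdot dx)$ of $\omega$ restricts to zero on both branches.

\medskip
\textbf{Step 1:} We may assume that $\Phi$ is the identity near $p$.

Near $p$, the map $\Phi$ fixes both branches pointwise. Their tangent planes span $T_pM$, so $d\Phi_p=\mathrm{id}$. Hence, on a small ball around $0$,
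\[
\psi_t(w)=t^{-1}\Phi(tw)=\int_0^1d\Phi_{stw}(w)\,ds,\qquad t\in[0,1],
\]
is a smooth family of symplectic embeddings from $\psi_0=\mathrm{id}$ to $\psi_1=\Phi$. Each $\psi_t$ fixes the points of $C$, because $C$ is a cone.

On a smaller ball, contained in the images of all the $\psi_t$, let $G_t$ be the Hamiltonian of the vector field $\dot\psi_t\circ\psi_t^{-1}$ with $G_t(0)=0$. At points of $C$ we have $dG_t=0$, and therefore also $G_t=0$. Let $\chi$ be a cutoff function supported in this ball and equal to $1$ near $0$. Then $d(\chi G_t)$ vanishes at all points of $L$. So the flow $\Psi_t$ of $\chi G_t$ fixes $L$ pointwise, and it agrees with $\psi_t$ near $p$. Replace $\Phi$ by $\Psi_1^{-1}\circ\Phi$.

\medskip
\textbf{Step 2:} We smooth $L$ to an embedded Lagrangian $K$ with $\omega|_{\pi_2(M,K)}=0$.

Take $\epsilon>0$ so small that the coordinate ball $B=\{|w|<4\epsilon\}$ misses $A$ and is fixed pointwise by $\Phi$. Choose a smooth function $h:\R\to(0,\infty)$ with
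\[
h(s)=|s|\ \text{ for }|s|\ge\epsilon,\qquad h(s)\le\epsilon\ \text{ for }|s|\le\epsilon,\qquad\int_{-\epsilon}^{\epsilon}h\,ds=\epsilon^2.
\]
It exists because the first two conditions allow the integral to take any value in $(0,2\epsilon^2)$. With $S^1\subset\R^2$ the unit circle, define
\[
j:\R\times S^1\to\R^2\times\R^2,\qquad j(s,e)=(se,h(s)e).
\]
This is an embedding, since $h>0$. The neck $N=j([-\epsilon,\epsilon]\times S^1)$ lies in the ball $B_0=\{|w|\le\sqrt2\,\epsilon\}$, and the rest of the image of $j$ is $C\setminus B_0$. We compute
\begin{equation}\label{exact}
j^*\lambda=\tfrac12(sh'-h)\,ds,\qquad\int_{-\epsilon}^{\epsilon}(sh'-h)\,ds=2\epsilon^2-2\int_{-\epsilon}^{\epsilon}h\,ds=0.
\end{equation}
Thus $j^*\lambda$ is the differential of a function supported in $\{|s|\le\epsilon\}$. In particular $K=(L\setminus B_0)\cup N$ is a closed connected embedded Lagrangian.

Let $\rho:B\to[0,1]$ be smooth, equal to $0$ for $|w|\le2\epsilon$ and to $1$ for $|w|\ge3\epsilon$. Define $\kappa:M\to M$ by $\kappa(w)=\rho(w)w$ on $B$ and by the identity elsewhere. Then $\kappa(K)\subset L$. On $B$ we have $\kappa^*\lambda=\rho^2\lambda$, so
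\[
\omega=\kappa^*\omega+d\eta,
\]
where $\eta=(1-\rho^2)\lambda$ is extended by zero. The form $\eta|_K$ equals $\lambda$ on $N$ and vanishes elsewhere, so it is exact by (\ref{exact}). For any disc $v:(D,\partial D)\to(M,K)$, the disc $\kappa\circ v$ has boundary on $L$, and hence
\[
\int_Dv^*\omega=\int_D(\kappa\circ v)^*\omega+\int_{\partial D}v^*\eta=0.
\]

\medskip
\textbf{Step 3:} We find two circles that contradict Proposition \ref{circles}.

The map $\Phi$ preserves $K$: it is $\tau$ on $A$ and the identity on $K\setminus A$. The closure of $K\setminus A$ consists of two discs joined by the neck, so it is an annulus. Choose a regular value $\theta_0\neq0$ of $g\bmod1:[0,1]\to\R/\Z$. Using two disjoint arcs in this second annulus, complete $\{\theta_0\}\times[0,1]$ and $\{0\}\times[0,1]$ to disjoint embedded circles $b$ and $b'$ in $K$, respectively.

Put $a=\Phi(b')$. The points of $a\cap b$ are the points $(\theta_0,s)\in A$ with $g(s)\equiv\theta_0\bmod1$. They are transverse intersections, and their number is odd because $g\bmod1$ is a loop of degree one. Yet $a\cap\Phi(b)=\Phi(b'\cap b)=\emptyset$.
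\end{proof}

\section{The disc through two circles}\label{sdiscs}

\begin{proof}[Proof of Proposition \ref{circles}]
Let $\{\Phi_t\}_{t\in[0,1]}$ be a Hamiltonian isotopy from the identity to $\Phi$, generated by $H_t$, with the convention $\omega(X_{H_t},\cdot)=dH_t$. Cutting off $H$ away from $\bigcup_t\Phi_t(K)$ does not change $\Phi|_K$, so we assume that $H$ has compact support.

Fix a smooth nondecreasing function $\beta:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $r\ge0$ and $z\in D$ put $f_r(z)=\beta(r\operatorname{Im}z)$. By an \textbf{$r$-disc} we mean a $J$-holomorphic map $u:D\to M$ of the form
\begin{equation}\label{uv}
u(z)=\Phi_{f_r(z)}(v(z)),
\end{equation}
where $v:D\to M$ satisfies
\begin{equation}\label{bc}
v(\partial D)\subset K,\qquad v(-i)\in a,\qquad v(i)\in b.
\end{equation}

\medskip
\textbf{Step 1:} The $r$-discs have uniformly bounded area, and there are no bubbles.

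The pullback of $\omega$ under $(t,q)\mapsto\Phi_t(q)$ is $\omega-d\big((H_t\circ\Phi_t)\,dt\big)$. The disc $v$ has zero area, and $f_r$ has total variation at most $2$ along $\partial D$. Therefore
\[
\int_Du^*\omega=\int_Dv^*\omega-\int_{\partial D}H_{f_r}(u)\,df_r\le2\max|H|.
\]
All spheres in $M$, and all discs with boundary on a single $\Phi_t(K)$, have zero area. The $J$-holomorphic ones are thus constant, and the exceptions in (C) do not occur.

\medskip
\textbf{Step 2:} There is an $R$-disc for every $R>0$.

Consider the Banach manifold of maps $v\in W^{1,4}(D,M)$ satisfying (\ref{bc}), and let $\mathcal B$ be the union of its components that contain a constant map. It admits smooth bump functions, as the fourth power of the $W^{1,4}$-norm is smooth. With $u$ given by (\ref{uv}), set
\[
\sigma_r(v)=\bar\partial_Ju\in L^4(D,\Lambda^{0,1}\otimes u^*TM).
\]
The zeros of $\sigma_r$ are smooth and give $r$-discs. By Step 1 and (C) with $\Gamma=\emptyset$, the zero set in $[0,R]\times\mathcal B$ is compact.

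The linearization of $\sigma_r$ at a zero is a Cauchy--Riemann operator with totally real boundary condition, restricted to the subspace of codimension $2$ given by the constraints at $\pm i$. The Maslov index is $0$, since $v$ is homotopic to a constant. By the Riemann--Roch formula \cite[Theorem C.1.10]{MS}, the index is $2+0-2=0$.

A $0$-disc has boundary on $K$, so it is constant. The zeros of $\sigma_0$ are therefore the points $q\in a\cap b$, and their number is odd. At such a point, the unconstrained linearization is the standard operator $\bar\partial$ on maps
\[
\xi:(D,\partial D)\to(T_qM,T_qK)\cong(\C^2,\R^2).
\]
It is onto, and its kernel consists of the constants in $T_qK$. Since $T_qK=T_qa\oplus T_qb$, exactly one such constant can be added to a given $\xi$ so that $\xi(-i)\in T_qa$ and $\xi(i)\in T_qb$. Hence the constrained linearization is invertible, and (P) gives a zero of $\sigma_R$.

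\medskip
\textbf{Step 3:} We let $R$ tend to infinity.

For each integer $k\ge1$ choose a $k$-disc $u_k$. Then $u_k(-i)\in a$ and $u_k(i)\in\Phi(b)$. On any compact subset of $\partial D\setminus\{\pm1\}$, the function $f_k$ is eventually $0$ below the real axis and $1$ above it. By Step 1 and (C) with $\Gamma=\{\pm1\}$, a subsequence converges to a $J$-holomorphic map $u:D\setminus\{\pm1\}\to M$ with finite area and relatively compact image.

Both boundary arcs are mapped to $K$, because $\Phi_0(K)=\Phi_1(K)=K$. By (R), $u$ extends to a holomorphic disc with boundary on $K$. This disc has zero area, so it is constant. Its value $u(-i)=u(i)$ lies in $a\cap\Phi(b)$.
\end{proof}

\begin{remark}
For a positive double point, that is, when $K$ is a torus, it is noted in \cite{V} that no power $\tau^m$ with $m\neq0$ extends. The argument there uses integer coefficients and spin structures. The proof above gives this with neither.

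Run Section \ref{sproof} with $mg$ in place of $g$. The circles $a$ and $b$ now have intersection number $\pm m$, so they generate a subgroup of index $|m|$ in $\pi_1(K)\cong\Z^2$. In the corresponding cover they lift to circles $\tilde a$ and $\tilde b$ with intersection number $\pm1$. In Step 2 above, keep only those $v$ whose restriction to the right half of $\partial D$ lifts to a path from $\tilde a$ to $\tilde b$. These maps form a union of components of $\mathcal B$. The constants among them correspond to the points of $\tilde a\cap\tilde b$, whose number is odd. The rest of the proof is unchanged.
\end{remark}

\section{Appendix}

We recall the standard arguments behind two of the facts in Subsection \ref{tech}.

\begin{proof}[Proof of \textup{(C)}]
The boundaries of the $u_k$ lie in the compact set $\bigcup_t\Phi_t(K)$. In a geometrically bounded manifold, the monotonicity inequality confines connected $J$-holomorphic curves of bounded area with boundary in a compact set to a larger compact set \cite[Section 4]{Si}.

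The moving boundary condition becomes a fixed one on passing to graphs. Near a point of $\partial D\setminus\Gamma$, extend $f_k$ to be constant along rays. The map $z\mapsto(z,\Phi_{f_k(z)}^{-1}(u_k(z)))$ is holomorphic for the pullback of $i\oplus J$ under $(z,q)\mapsto(z,\Phi_{f_k(z)}(q))$. These almost complex structures converge smoothly, and the boundary condition $\partial D\times K$ is totally real for them and for their limit.

So if the $du_k$ are locally bounded on $D\setminus\Gamma$, a subsequence converges in $C^\infty_{loc}$ by \cite[Theorem 4.1.1]{MS}. Otherwise rescaling, as in \cite[Sections 4.2 and 4.6]{MS}, gives a nonconstant $J$-holomorphic plane of finite area, or such a half-plane with boundary on some $\Phi_t(K)$. Removing the singularity at infinity gives a sphere or a disc.
\end{proof}

\begin{proof}[Proof of \textup{(P)}]
Suppose that $Z=\sigma^{-1}(0)$ misses $\{r=R\}$. Since $Z$ is compact and the zeros of $\sigma_0$ are regular, there are finitely many smooth sections $e_1,\dots,e_n$, vanishing on $\{r=0\}$, which span the cokernel of the linearization at every point of $Z$. Near $\{0\}\times Z$, the solutions $(c,r,v)\in\R^n\times[0,R)\times\mathcal B$ of
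\[
\sigma_r(v)+\textstyle\sum_lc_l\,e_l(r,v)=0
\]
form a manifold of dimension $n+1$ with boundary in $\{r=0\}$. Let $U$ be a relatively compact open neighborhood of $\{0\}\times Z$ in this manifold. The compact set $\overline U\setminus U$ misses $\{c=0\}$, so the fibers of $c:U\to\R^n$ over small values are compact. By Sard's theorem there are arbitrarily small regular values. The fiber over a sufficiently small one is a compact $1$-manifold whose boundary is a copy of $\sigma_0^{-1}(0)$. This is impossible, as that set has an odd number of points.
\end{proof}

\begin{thebibliography}{10}

\bibitem{G} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{H} H. Hofer, \emph{Lusternik--Schnirelman-theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 465--499.

\bibitem{HLL} S. Hu, F. Lalonde and R. Leclercq, \emph{Homological Lagrangian monodromy}, Geom. Topol. \textbf{15} (2011), 1617--1650.

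\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem{Pol} L. Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. \textbf{1} (1991), 198--210.

\bibitem{Por} N. Porcelli, \emph{Families of relatively exact Lagrangians, free loop spaces and generalised homology}, arXiv:2202.09677.

\bibitem{Si} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{Su} Y. Sugimoto, \emph{Homological Lagrangian monodromy and Wang exact sequence}, arXiv:2410.20677.

\bibitem{V} U. Varolgunes, \emph{On the equatorial Dehn twist of a Lagrangian nodal sphere}, arXiv:1612.00354.

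\end{thebibliography}

\end{document}
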